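# Kröger's inequality on manifolds from the trace of a matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Soufi, Harrell, Ilias and Stubbe extended Kröger's bound for sums of Neumann eigenvalues to weighted Schrödinger operators on domains in Riemannian manifolds. We prove their theorem, with the same constant, from the max–min definition and the fact that the trace of a symmetric matrix is the sum of its eigenvalues. No spectral theory of the operator is used. The same argument gives the inequalities with an explicit intrinsic constant, without Nash's embedding theorem or the Agmon–Hörmander estimate.

## 1. The theorem

Let $\Omega\neq\emptyset$ be a bounded (that is, relatively compact) open subset of a Riemannian manifold $M$ of dimension $\nu\ge2$. No boundary regularity is assumed. Let $\rho\in C^1(\Omega)$, $w\in C^0(\Omega)$ and $V\in\mathrm{Lip}(\Omega)$ be real, with $\inf w>0$. Integrating against Riemannian volume, put
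$$
\|f\|^2=\int_\Omega f^2e^{-2\rho},\qquad Q(f)=\int_\Omega\big(|\nabla f|^2+Vf^2\big)\,w\,e^{-2\rho}.
$$
The Neumann eigenvalues $\mu_0\le\mu_1\le\cdots$ are defined by
$$
\mu_j=\sup_{\dim S=j}\ \inf_{0\ne f\perp S}\frac{Q(f)}{\|f\|^2},
$$
where $f$ ranges over the functions in $H^1(\Omega)$ for which these integrals converge absolutely. A space of dimension $j+1$ contains a nonzero vector orthogonal to any given $S$. This gives the Rayleigh–Ritz bound:
$$
\text{if } Q\le\lambda\|\cdot\|^2 \text{ on a space of dimension } j+1,\text{ then }\mu_j\le\lambda. \tag{RR}
$$
In particular $\mu_j<\infty$. We may assume $\mu_0>-\infty$, since otherwise all the bounds below are trivial. Set
$$
a=\frac1{|\Omega|}\int_\Omega w,\qquad b=\frac1{|\Omega|}\int_\Omega\big(V+|\nabla\rho|^2\big)w .
$$
For these means to exist, $w$, $Vw$ and $|\nabla\rho|^2w$ are understood to be integrable.

Let $B_R\subset\mathbb R^N$ be the ball of radius $R$ about the origin, and let $\omega_N=|B_1|$. Consider isometric embeddings $F:M\to\mathbb R^N$ and constants $C$ such that $\hat u(p)=\int_\Omega u\,e^{ip\cdot F}$ satisfies
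$$
\int_{B_R}|\hat u|^2\,dp\le CR^{N-\nu}\int_\Omega u^2\qquad\text{for all }u\in L^2(\Omega),\ R>0. \tag{1}
$$
Define
$$
H_\Omega=\inf_{N,F,C}\Big(\frac{\nu+2}{N+2}\Big)^{\nu/2}\frac{C}{\omega_N}.
$$

**Theorem 1** (El Soufi–Harrell–Ilias–Stubbe [EHIS, Theorem 3.1]). *Let $K=H_\Omega$. For all $z\in\mathbb R$, all integers $k\ge1$ and all $t>0$,*
$$
\sum_{j\ge0}(z-\mu_j)_+\ \ge\ \frac{2|\Omega|}{(\nu+2)K}\,a^{-\nu/2}\,(z-b)_+^{1+\nu/2}, \tag{A}
$$
$$
\frac1k\sum_{j=0}^{k-1}\mu_j\ \le\ \frac{\nu}{\nu+2}\Big(\frac{Kk}{|\Omega|}\Big)^{2/\nu}a+b, \tag{B}
$$
$$
\sum_{j\ge0}e^{-t(\mu_j-b)}\ \ge\ \Big(\frac\pi t\Big)^{\nu/2}\frac{|\Omega|}{\omega_\nu K}\,a^{-\nu/2}. \tag{C}
$$

For $M=\mathbb R^\nu$, Plancherel's theorem gives $H_\Omega\le(2\pi)^\nu/\omega_\nu$, the constant in Weyl's law.

### Previous work

For the Euclidean Laplacian, (B) is due to Kröger [Kr]; see Laptev [La] for the Riesz-mean form. Strichartz [St] treated homogeneous spaces. Li and Tang [LT] treated Euclidean submanifolds, with a weaker constant. Intrinsic bounds for individual eigenvalues appear in [GNY, CM, Ha].

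The simplest proof of Theorem 1 known to me is the one in [EHIS]. It realizes $Q$ as a self-adjoint operator and takes an orthonormal basis of eigenfunctions. It then applies the averaged variational principle of Harrell and Stubbe [HS]: each trial function is projected off the low eigenspaces, and the resulting inequalities are integrated over the family. Later work [HPS, BLPS] uses the same principle, and [HPS] also writes it as a trace inequality involving a spectral projection.

In [EHIS], the fact that (A)–(C) hold with a finite constant rests on two further results. Nash's embedding theorem supplies $F$, and the Agmon–Hörmander estimate [AH] supplies $C$.

### What is new

1. **A proof of Theorem 1 directly from (RR)** (Sections 2 and 3). We diagonalize a finite matrix of trial functions instead of the operator. No self-adjoint realization, eigenfunctions, spectral projections or averaged variational principle are needed. Rough domains, whose spectrum need not be discrete, therefore require no separate argument.

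2. **A finite constant without Nash or Agmon–Hörmander** (Section 4). The same lemma, applied to distance functions, gives (A)–(C) with an explicit constant $G_\Omega<\infty$ that depends only on volume growth and a packing number. The finiteness of $H_\Omega$ itself asserts that an isometric embedding exists. We neither use nor reprove that fact.

Section 5 shows that the lemma also yields the homogeneous-space comparison theorems of [EHIS]. The separate phase-space estimates of that paper are not considered here.

The ingredients are classical. The matrix step is the argument behind Ostrowski's quantitative law of inertia [Os]. The cancellation in (3) below is the one in the IMS localization formula [CFKS, §3.1]. The plane waves, and the final choices of parameters in Section 3, come from [Kr, LT, EHIS].

## 2. The lemma

A **$(\delta,E)$-partition** is a finite or infinite sequence of real, locally Lipschitz functions $\phi_\ell$ on $\Omega$ such that
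$$
\sum_\ell\phi_\ell^2=1,\qquad \sum_\ell|\nabla\phi_\ell|^2\le E\ \text{ a.e.},\qquad \int_\Omega\Big(\sum_\ell c_\ell\phi_\ell\Big)^2\le\delta|c|^2
$$
for every finitely supported real sequence $c$.

**Lemma.** *If $\Omega$ has a $(\delta,E)$-partition, then for every $z\in\mathbb R$,*
$$
\sum_{j\ge0}(z-\mu_j)_+\ \ge\ \frac{|\Omega|}{\delta}\,(z-b-aE).
$$

*Proof.* For $c\in\mathbb R^n$ put $f_c=e^\rho\sum_{\ell=1}^nc_\ell\phi_\ell$, so that $\|f_c\|^2\le\delta|c|^2$. Let $\alpha_0\ge\dots\ge\alpha_{n-1}$ be the eigenvalues of the quadratic form
$$
q(c)=z\|f_c\|^2-Q(f_c)\quad\text{on }\mathbb R^n.
$$
Suppose $\alpha_j>0$. On the span of the first $j+1$ eigenvectors,
$$
z\|f_c\|^2-Q(f_c)\ \ge\ \alpha_j|c|^2\ \ge\ \frac{\alpha_j}{\delta}\|f_c\|^2 .
$$
The first inequality shows that $c\mapsto f_c$ is injective on this span, so (RR) gives $\mu_j\le z-\alpha_j/\delta$. Hence $\alpha_j\le\delta(z-\mu_j)_+$, which is also true when $\alpha_j\le0$. Summing over $j$,
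$$
\delta\sum_{j\ge0}(z-\mu_j)_+\ \ge\ \operatorname{tr}q=\sum_{\ell=1}^n\int_\Omega\Big((z-Vw)\phi_\ell^2-w\,|\nabla\phi_\ell+\phi_\ell\nabla\rho|^2\Big). \tag{2}
$$

Differentiating $\sum\phi_\ell^2=1$ gives $\sum\phi_\ell\nabla\phi_\ell=0$ a.e. (Both series converge boundedly, by Cauchy–Schwarz, so we may differentiate termwise.) Therefore
$$
\sum_\ell|\nabla\phi_\ell+\phi_\ell\nabla\rho|^2=\sum_\ell|\nabla\phi_\ell|^2+|\nabla\rho|^2\le E+|\nabla\rho|^2. \tag{3}
$$
Let $n$ exhaust the sequence. By dominated convergence, the right side of (2) tends to a limit that is at least $|\Omega|(z-b-aE)$. ∎

If $\rho$ is unbounded above, $f_c$ may fail to lie in $H^1(\Omega)$. In that case define $f_c$ with $e^{\min(\rho,L)}$ in place of $e^\rho$. The bound $\|f_c\|^2\le\delta|c|^2$ persists, and (2) follows by dominated convergence as $L\to\infty$.

## 3. Proof of Theorem 1

Fix $N,F,C$ satisfying (1), and put $K=\big(\frac{\nu+2}{N+2}\big)^{\nu/2}C/\omega_N$. It suffices to prove (A)–(C) for this $K$ and then pass to the infimum.

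**The partition.** Give $L^2(B_R;\mathbb C)$ the real inner product $\langle f,h\rangle=|B_R|^{-1}\operatorname{Re}\int_{B_R} f\bar h\,dp$. Take an orthonormal basis $(e_\ell)$ of this real Hilbert space, and set
$$
\phi_\ell(x)=\langle e^{ip\cdot F(x)},e_\ell\rangle .
$$
By Parseval's identity, $\sum\phi_\ell^2=1$ and, for each unit tangent vector $v$,
$$
\sum_\ell(\partial_v\phi_\ell)^2=\frac1{|B_R|}\int_{B_R}\big(p\cdot dF(v)\big)^2dp=\frac{R^2}{N+2}.
$$
Put $\delta=C/(\omega_NR^\nu)$. If $u=\sum c_\ell\phi_\ell$, then Cauchy–Schwarz and (1) give
$$
\int_\Omega u^2=\Big\langle\hat u,\sum_\ell c_\ell e_\ell\Big\rangle\le\Big(\delta\int_\Omega u^2\Big)^{1/2}|c|.
$$
So $(\phi_\ell)$ is a $\big(\delta,\frac{\nu R^2}{N+2}\big)$-partition. Since $R$ is arbitrary,
$$
\text{for every }\delta>0\text{ there is a }\Big(\delta,\ \tfrac{\nu}{\nu+2}(K/\delta)^{2/\nu}\Big)\text{-partition}. \tag{4}
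$$

**The three inequalities.** Put $\kappa=a(K/|\Omega|)^{2/\nu}$. By (4) and the Lemma with $\delta=|\Omega|/s$,
$$
\sum_{j\ge0}(z-\mu_j)_+\ \ge\ s\Big(z-b-\frac{\nu}{\nu+2}\,\kappa\,s^{2/\nu}\Big)\qquad(s>0,\ z\in\mathbb R).
$$

- For (A), we may assume $z>b$. Take $s=((z-b)/\kappa)^{\nu/2}$.
- For (B), take $s=k$ and $z=\mu_k$. The left side is $k\mu_k-\sum_{j<k}\mu_j$, and $k\mu_k$ cancels.
- For (C), multiply (A) by $t^2e^{-t(z-b)}$ and integrate over $z\in\mathbb R$. This gives $\sum_j e^{-t(\mu_j-b)}\ge\Gamma(1+\frac\nu2)(\kappa t)^{-\nu/2}$, and $\Gamma(1+\frac\nu2)=\pi^{\nu/2}/\omega_\nu$.

This completes the proof of Theorem 1. ∎

## 4. A finite constant without an embedding

Let $B(x,r)$ denote a closed metric ball in $M$. Call a set *$r$-separated* if its points are at mutual distance at least $r$. Let $A$ and $m$ be the least constants such that, for all $x\in\Omega$ and $r>0$:

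- $|\Omega\cap B(x,r)|\le Ar^\nu$;
- every $r$-separated subset of $\Omega\cap B(x,2r)$ has at most $m$ points.

**Theorem 2.** *The constant $G_\Omega=(8m)^{\nu/2}A$ is finite, and (A)–(C) hold with $K=G_\Omega$. Hence they hold with $K=\min(G_\Omega,H_\Omega)$.*

*Proof.* Covering $\overline\Omega$ by finitely many charts gives $r_0,c_1,c_2>0$ with
$$
c_1r^\nu\le|B(x,r)|\le c_2r^\nu\qquad(x\in\Omega,\ r\le3r_0).
$$
For $r\le r_0$ the two conditions above thus hold with the constants $c_2$ and $9^\nu c_2/c_1$; for the second, pack disjoint balls of radius $r/3$ into $B(x,3r)$. For $r>r_0$, use that $\Omega$ has finite volume and that its $r_0$-separated subsets have bounded size. So $G_\Omega<\infty$.

Given $r>0$, choose a maximal $r$-separated set $x_1,\dots,x_n$ in $\Omega$, and put
$$
h_\ell=\big(2r-d(\cdot,x_\ell)\big)_+,\qquad h=(h_1,\dots,h_n),\qquad \phi_\ell=h_\ell/|h|.
$$
By maximality, $|h|\ge r$ on $\Omega$. The differential of $h/|h|$ is the component of $dh/|h|$ orthogonal to $h$. Each $h_\ell$ is $1$-Lipschitz, and at most $m$ of their gradients are nonzero at any point. Therefore
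$$
\sum_\ell|\nabla\phi_\ell|^2\le m/r^2\quad\text{a.e.}
$$
Since $\sum\phi_\ell^2=1$, Cauchy–Schwarz gives $(\sum c_\ell\phi_\ell)^2\le\sum c_\ell^2\,\mathbf 1_{B(x_\ell,2r)}$. So $(\phi_\ell)$ is a $(\delta,m/r^2)$-partition with $\delta=A(2r)^\nu$. As $\nu\ge2$,
$$
\frac m{r^2}=4m\Big(\frac A\delta\Big)^{2/\nu}\le\frac{\nu}{\nu+2}\Big(\frac{G_\Omega}{\delta}\Big)^{2/\nu}.
$$
This is (4) with $K=G_\Omega$, and Section 3 deduced (A)–(C) from (4) alone. ∎

For example, if $M$ is complete with nonnegative Ricci curvature, Bishop–Gromov volume comparison gives $A\le\omega_\nu$ and $m\le9^\nu$. Then (A)–(C) hold with a constant depending only on $\nu$.

## 5. Compact homogeneous spaces

This section recovers [EHIS, Theorems 5.1 and 5.2], which extend [St]. It is not needed for the results above.

Let $M$ be compact and homogeneous. Let $(y_\ell)_{\ell\ge0}$ be a real orthonormal basis of Laplace eigenfunctions on $M$, with eigenvalues $\lambda_0\le\lambda_1\le\cdots$. Put $\tilde\lambda_\ell=a\lambda_\ell+b$ and $\sigma=|\Omega|/|M|$. For a sequence $\xi$, write $S_\xi(s)=\int_0^s\xi_{\lfloor\tau\rfloor}\,d\tau$.

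**Theorem 3** ([EHIS]). *For $z\in\mathbb R$ and $p>0$,*
$$
\sum_j(z-\mu_j)_+\ge\sigma\sum_\ell(z-\tilde\lambda_\ell)_+,\qquad S_\mu(p)\le\sigma S_{\tilde\lambda}(p/\sigma).
$$

*Proof.* Over an eigenspace of dimension $d$ and eigenvalue $\lambda$, the sums $\sum y_\ell^2$ and $\sum|\nabla y_\ell|^2$ do not depend on the orthonormal basis. They are therefore invariant under isometries, hence constant. Integration shows that they equal $d/|M|$ and $\lambda d/|M|$.

Given $s>0$, let $\theta_\ell=1$ if $\lambda_\ell<\lambda_{\lfloor s\rfloor}$ and $\theta_\ell=0$ if $\lambda_\ell>\lambda_{\lfloor s\rfloor}$. Give the remaining $\theta_\ell$ the common value in $[0,1)$ that makes $\sum\theta_\ell=s$. Then the functions $(\theta_\ell|M|/s)^{1/2}y_\ell$ form a $(|M|/s,\ S_\lambda(s)/s)$-partition of $\Omega$. The Lemma gives
$$
\sum_j(z-\mu_j)_+\ \ge\ \sigma\big(sz-S_{\tilde\lambda}(s)\big), \tag{5}
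$$
which also holds trivially for $s=0$, with all $\theta_\ell=0$.

For the first claim take $s=\#\{\ell:\tilde\lambda_\ell\le z\}$. For the second take $s=p/\sigma$ and $z=\mu_{\lfloor p\rfloor}$, so that the left side of (5) equals $pz-S_\mu(p)$. ∎

**Equality.** The equality conditions in [EHIS] refer to eigenspaces. So suppose, as there, that $Q$ is the closed form of an operator with an orthonormal eigenbasis $(\psi_j)$ and eigenvalues $\mu_j$.

Put $t_{\ell j}=\big(\int_\Omega y_\ell\psi_je^{-\rho}\big)^2$. Parseval's identity on $M$ gives $\sum_\ell t_{\ell j}=1$. For the present partition (3) is an equality, so the right side of (5) equals
$$
\sum_\ell\theta_\ell\big(z\|e^\rho y_\ell\|^2-Q(e^\rho y_\ell)\big)=\sum_{\ell,j}\theta_\ell\, t_{\ell j}\,(z-\mu_j).
$$
The difference between the two sides of (5) is thus
$$
\sum_{\ell,j}t_{\ell j}\big[(1-\theta_\ell)(z-\mu_j)_++\theta_\ell(\mu_j-z)_+\big].
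$$
It vanishes exactly when both of the following hold:

- If $\mu_j<z$, then $e^{-\rho}\psi_j$, extended by zero, lies in $\operatorname{span}\{y_\ell:\theta_\ell=1\}$.
- If $\theta_\ell>0$, then $e^\rho y_\ell|_\Omega$ lies in the closed span of $\{\psi_j:\mu_j\le z\}$.

For the first inequality of Theorem 3, both index sets $\{\theta_\ell=1\}$ and $\{\theta_\ell>0\}$ are $\{\tilde\lambda_\ell\le z\}$. For the second they are $\{\lambda_\ell<\lambda_{\lfloor p/\sigma\rfloor}\}$ and $\{\lambda_\ell\le\lambda_{\lceil p/\sigma\rceil-1}\}$. These are the inclusions stated in [EHIS], the first read after extension by zero and the second after restriction to $\Omega$.

## References

[AH] S. Agmon, L. Hörmander, *Asymptotic properties of solutions of differential equations with simple characteristics*, J. Analyse Math. 30 (1976), 1–38.

[BLPS] D. Buoso, P. Luzzini, L. Provenzano, J. Stubbe, *Semiclassical estimates for eigenvalue means of Laplacians on spheres*, arXiv:2205.14537.

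[CFKS] H. Cycon, R. Froese, W. Kirsch, B. Simon, *Schrödinger Operators*, Springer, 1987.

[CM] B. Colbois, D. Maerten, *Eigenvalues estimate for the Neumann problem of a bounded domain*, arXiv:0802.2774.

[EHIS] A. El Soufi, E. M. Harrell II, S. Ilias, J. Stubbe, *On sums of eigenvalues of elliptic operators on manifolds*, J. Spectr. Theory 7 (2017), 985–1022. Theorem numbers refer to arXiv:1507.02632.

[GNY] A. Grigor'yan, Yu. Netrusov, S.-T. Yau, *Eigenvalues of elliptic operators and geometric applications*, Surveys in Differential Geometry IX (2004), 147–217.

[Ha] A. Hassannezhad, *Eigenvalues of perturbed Laplace operators on compact manifolds*, arXiv:1210.7713.

[HPS] E. M. Harrell II, L. Provenzano, J. Stubbe, *Complementary asymptotically sharp estimates for eigenvalue means of Laplacians*, arXiv:1806.10366.

[HS] E. M. Harrell II, J. Stubbe, *On sums of graph eigenvalues*, Linear Algebra Appl. 455 (2014), 168–186.

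[Kr] P. Kröger, *Upper bounds for the Neumann eigenvalues on a bounded domain in Euclidean space*, J. Funct. Anal. 106 (1992), 353–357.

[La] A. Laptev, *Dirichlet and Neumann eigenvalue problems on domains in Euclidean spaces*, J. Funct. Anal. 151 (1997), 531–545.

[LT] L. Li, L. Tang, *Some upper bounds for sums of eigenvalues of the Neumann Laplacian*, Proc. Amer. Math. Soc. 134 (2006), 3301–3307.

[Os] A. M. Ostrowski, *A quantitative formulation of Sylvester's law of inertia*, Proc. Nat. Acad. Sci. USA 45 (1959), 740–744.

[St] R. S. Strichartz, *Estimates for sums of eigenvalues for domains in homogeneous spaces*, J. Funct. Anal. 137 (1996), 152–190.
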